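\documentclass[letterpaper,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Vel\'azquez's type II singularity by a contraction argument]
{Vel\'azquez's type $\mathrm{II}$ singularity of the mean curvature flow
by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1994 Vel\'azquez found a mean curvature flow which forms a type II
singularity modelled on Simons' cone. Guo and Sesum later showed that its
type II rescalings converge smoothly to a minimal hypersurface, and that its
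mean curvature blows up, though more slowly than its second fundamental form.
We give a short proof of their theorem which includes the construction of the
flow. The flow is the fixed point of a contraction in one weighted H\"older
space, and the curvature bounds are read off from the weight. The resulting
upper bound for the mean curvature is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{C}\subset\R^{2n}$ be Simons' cone, with vertex $O$. In
\cite{V}, Vel\'azquez proved that this cone can appear at a singularity of a
smooth mean curvature flow.

\begin{thm}[Vel\'azquez]\label{thm V}
Let $n\geq4$, and let $\sigma\in(0,\frac12)$ be given by \eqref{sigma}. For
$t_0<0$ close to $0$ there is an $O(n)\times O(n)$ invariant mean curvature
flow $\{\Sigma_t\}_{t_0\leq t<0}$ which behaves as follows when $t\nearrow0$.
\begin{enumerate}
\item $\limsup\,\sup_{\Sigma_t\cap B(O;\sqrt{-t})}
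(-t)^{\frac12+\sigma}|A_{\Sigma_t}|>0$.
\item The type I rescalings $(-t)^{-\frac12}\Sigma_t$ tend to $\mathcal{C}$
in $C^2$ on every annulus about $O$.
\item The type II rescalings $(-t)^{-\frac12-\sigma}\Sigma_t$ tend in
$C^0_{loc}$ to a smooth minimal hypersurface $\mathcal{M}_k$ asymptotic to
$\mathcal{C}$.
\end{enumerate}
\end{thm}

He perturbs the cone by a decaying mode of the linearized flow, caps it off
with a small minimal hypersurface, and uses degree theory to suppress the
unstable modes. Guo and Sesum \cite{GS} reworked this construction with their
own choice of initial data. By estimating the flow separately in three regions,
they proved that the convergence in (3) is smooth and that the mean curvature
blows up more slowly than $|A|$. Stolarski \cite[Theorem 3.3]{S} gave a quick
derivation of the smooth convergence from Vel\'azquez's a priori estimates, and
showed that certain higher modes lead to bounded mean curvature. Liu \cite{L}
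and Huang \cite{H} extended the degree argument to other cones.

All of these works rest on the long chain of nonlinear a priori estimates which
the degree argument requires. Our purpose is to prove the theorem of Guo and
Sesum without that chain, and without assuming Theorem \ref{thm V}.

\begin{thm}\label{main}
Let $n\geq5$. For $t_0<0$ close to $0$ (depending on $n$) there is a smooth,
complete, embedded flow $\{\Sigma_t\}_{t_0\leq t<0}$ which has all the
properties in Theorem \ref{thm V}, and also the following ones. Its only
singular point at the first singular time $t=0$ is $O$. The convergence in
{\rm(2)} and {\rm(3)} is locally smooth. Finally,
\begin{gather}
\frac{1}{C(n)}\;\leq\;\sup_{\Sigma_t}\,(-t)^{\frac12+\sigma}|A_{\Sigma_t}|
\;\leq\;C(n),\label{A rate}\\
\limsup_{t\nearrow0}\;\sup_{\Sigma_t\cap B(O;\,C(n)(-t)^{\frac12+\sigma})}
(-t)^{\frac12-\sigma}|H_{\Sigma_t}|\;>\;0,\label{H lower}\\
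\sup_{\Sigma_t}\,(-t)^{\frac12-\sigma}|H_{\Sigma_t}|\;\leq\;C(n).
\label{H upper}
\end{gather}
\end{thm}

\begin{proof}
Take the flow of Theorem \ref{existence}, started at any sufficiently late
time, and apply Propositions \ref{convergence} and \ref{rates}.
\end{proof}

The upper bound in \cite{GS} is for $(-t)^{\frac12+(1-2\varrho)\sigma}|H|$
with a certain $\varrho\in(0,1)$. Estimate \eqref{H upper} is the case
$\varrho=1$. It implies the bound for every smaller $\varrho$, and it is sharp
by \eqref{H lower}. As in \cite{GS}, choosing the initial hypersurface is part
of the proof. Remark \ref{same flow} compares our choice with Vel\'azquez's,
and Proposition \ref{other data} covers flows obtained from other choices.

We look for the flow as a shrinking minimal hypersurface, plus an explicit
term, plus a remainder in a weighted H\"older space. The one substantial step
is to invert the linearized operator. Because of the unstable modes, the
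maximum principle does not do this directly. It does once we add a damping term
$M/\rho^2$, where $\rho$ is the parabolic distance to the singular point. The
damping is negligible at the scale of the tip. Hence the error which it creates
can be removed by solving the linearized equation \emph{on the cone}, and that
is done by an explicit formula. No degree theory, continuity argument,
eigenfunction expansion or nonlinear barrier is needed. For Theorem \ref{main}
we quote only the existence of the minimal hypersurface, and the maximum
principle and Schauder theory for linear parabolic equations.

Several ingredients have earlier sources. The approximate solution is
Vel\'azquez's, and the proof of \eqref{H lower} is that of \cite{GS}. Fixed
point arguments in weighted spaces over minimal cones go back to Caffarelli,
Hardt and Simon \cite{CHS}. Parabolic gluing, and the splitting into an inner
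and an outer linear problem, are familiar from work such as \cite{DPS,PMW}. The
closest construction known to us is that of ancient flows by Song and Stolarski
\cite{SS}. They use an ansatz of the same shape and weighted H\"older spaces,
together with modulation parameters, $L^2$ estimates and Liouville theorems,
none of which is needed here. Subtracting Taylor polynomials from a potential,
as in Lemma \ref{cone}, is a device of Bers \cite{B}.

Section \ref{sec minimal} collects what we need about the minimal hypersurface.
Section \ref{sec approximate} introduces the approximate flow and the norms. In
Section \ref{sec construction} we state the key linear result (Proposition
\ref{inverse}) and construct the flow from it, and in Section \ref{sec blow-up}
we describe the singularity. Sections \ref{sec linear} and \ref{sec k} contain
the proof of Proposition \ref{inverse}.

\section{The minimal hypersurface and its Jacobi operator}\label{sec minimal}

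From now on $n\geq5$. We write points of $\R^n\times\R^n$ as $(\bx,\by)$ and
put $x=|\bx|$. Functions of $x$ are regarded as radial functions on $\R^n$, so
that $x=0$ is an interior point. A positive radial function $u$ defines the
complete, embedded, $O(n)\times O(n)$ invariant hypersurface
\begin{equation}\label{graph}
\Sigma_t=\{(\bx,\by):\ |\by|=u(x,t)\}.
\end{equation}
Its principal curvatures are $(1+u_x^2)^{-1/2}$ times
\begin{equation}\label{curvatures}
\frac{u_{xx}}{1+u_x^2},\qquad\frac{u_x}{x},\qquad-\frac1u,
\end{equation}
the last two with multiplicity $n-1$. It moves by mean curvature if and only if
\begin{equation}\label{MCF}
\partial_tu=F[u]:=\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{1+|\nabla u|^2}
-\frac{n-1}{u},
\end{equation}
and then $H=\partial_tu/\sqrt{1+u_x^2}$. Let $L_u$ be the linearization of $F$
at $u$. On radial functions,
\[
L_uw=\frac{w_{xx}}{1+u_x^2}
+\Big(\frac{n-1}{x}-\frac{2u_xu_{xx}}{(1+u_x^2)^2}\Big)w_x+\frac{n-1}{u^2}\,w .
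\]
The cone $\mathcal{C}$ is $u=x$, and we write $L_0$ for its linearized
operator. Thus
\begin{equation}\label{indicial}
2L_0x^\gamma=\big(\gamma(\gamma-1)+2(n-1)(\gamma+1)\big)x^{\gamma-2}
=(\gamma-\alpha)(\gamma-\bar\alpha)\,x^{\gamma-2},
\end{equation}
where $\bar\alpha<\alpha$ are the roots of the quadratic. The quadratic is
positive at $-1$ and, as $n\geq5$, negative at $-\frac32$ and at $-4$. Hence
\[
\bar\alpha<-4,\qquad-\tfrac32<\alpha<-1 .
\]
We set
\begin{equation}\label{sigma}
\sigma=\frac{2}{1-\alpha}-\frac12\in\Big(0,\frac12\Big),\qquad
\nu=-\frac{1+\alpha}{2}\in\Big(0,\frac14\Big).
\end{equation}

We use the following classical fact about the ordinary differential equation
$F[\psi]=0$ (see \cite[Section 2]{V}; the hypersurface goes back to
\cite{BDG}). \emph{There is a smooth radial solution $\psi$ on $\R^n$ with
$\psi>x$ and $\psi''>0$ which, after a dilation, satisfies
$\psi-x\sim x^\alpha$ and $\psi'-1\sim\alpha x^{\alpha-1}$ as $x\to\infty$.}
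Let $\mathcal{M}$ be the minimal hypersurface defined by $\psi$, and let
$\mathcal{M}_k=k^{\frac1{1-\alpha}}\mathcal{M}$. (Our $k$ differs from that of
\cite{GS} by a fixed factor.) The next lemma is standard; compare
\cite[Section 2]{L}.

\begin{lem}\label{expansion}
For $x\geq1$ and $i\geq0$ we have
$|\partial_x^i(\psi-x-x^\alpha)|\leq C(n,i)\,x^{2\alpha-1-i}$.
\end{lem}

\begin{proof}
The function $f=\psi-x$ satisfies
\[
f''=-(n-1)(1+\psi'^2)\Big(\frac{f'}{x}+\frac{f}{x\psi}\Big).
\]
By induction, $f^{(i)}=O(x^{\alpha-i})$. The same equation then gives
$\partial_x^iL_0f=O(x^{2\alpha-3-i})$. By \eqref{indicial} and variation of
constants, $f=c_1x^\alpha+c_2x^{\bar\alpha}+O(x^{2\alpha-1})$, with the
corresponding bounds for derivatives. Here $c_1=1$ and $\bar\alpha<2\alpha-1$.
\end{proof}

Our only barrier comes from the following lemma.

\begin{lem}\label{barrier}
There is a smooth positive radial function $\Theta$ on $\R^n$, equal to
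$x^{2\alpha+1}$ for large $x$, such that
$L_\psi\Theta\leq-c\,(1+x^2)^{-1}\Theta$ with $c=c(n)>0$.
\end{lem}

\begin{proof}
The function $\phi=\psi-x\psi'$ decreases to $0$, so it is positive. Since
dilations of $\mathcal{M}$ are minimal, $L_\psi\phi=0$. Therefore
\[
L_\psi(\phi G)=\frac{\phi}{1+\psi'^2}\,\frac{(mG')'}{m},\qquad
m=x^{n-1}\exp\int_0^x\Big(\frac{2\phi'}{\phi}+(n-1)\frac{\psi'^2}{s}
-\frac{2\psi'\psi''}{1+\psi'^2}\Big)ds,
\]
and $m/x^{n-1}$ is smooth, even and positive.

For large $x$ let $G=x^{2\alpha+1}/\phi$ and $J=-mG'$. Since
$\bar\alpha<2\alpha+1<\alpha$, Lemma \ref{expansion} and \eqref{indicial} show
that, for large $x$, we have $G'<0$ and
$L_\psi x^{2\alpha+1}\leq-cx^{2\alpha-1}$, and that $G\to0$. Thus $J>0$ and
$J'>0$ for large $x$. Extend $J$ smoothly to $(0,\infty)$ so that $J'>0$
everywhere and $J=x^n$ near $0$. Then $G=\int_x^\infty J/m$ extends $G$ to a
smooth positive radial function on $\R^n$. The function $\Theta=\phi G$
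satisfies $L_\psi\Theta<0$ everywhere, including at $x=0$. Together with the
bound for large $x$, this proves the lemma.
\end{proof}

Lastly, put $z=x^2/2$ and $b=n+\alpha-\frac12>3$. By \eqref{indicial}, the
linearized flow on the cone is
\begin{equation}\label{conjugation}
\cL_0(x^\alpha h):=(\partial_t-L_0)(x^\alpha h)
=x^\alpha\,(h_t-zh_{zz}-bh_z).
\end{equation}
The polynomials in $(z,t)$ of degree at most two which solve
\begin{equation}\label{heat}
h_t=zh_{zz}+bh_z
\end{equation}
are spanned by
\[
P_0=1,\qquad P_1=t+\frac zb,\qquad P_2=t^2+\frac{2tz}{b}+\frac{z^2}{b(b+1)} .
\]

\section{Approximate mean curvature flow}\label{sec approximate}

Let $0<k\leq\frac14$ be a constant to be determined. The size of the tip and
the shrinking minimal hypersurface are given by
\[
\ell(t)=(kt^2)^{\frac1{1-\alpha}}=k^{\frac1{1-\alpha}}|t|^{\frac12+\sigma},
\qquad\Psi(x,t)=\ell\,\psi(x/\ell).
\]
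Since $(5+\alpha)(1-\alpha)>8$, we can choose $t_0<0$, depending on $n$ and
$k$, so that
\begin{equation}\label{t0}
|t_0|\leq k^2,\qquad|t|^{\frac{5+\alpha}2}\leq\ell^2\leq|t|
\quad\text{for }t_0\leq t<0 .
\end{equation}
We work on $\R^n\times[t_0,0)$. \emph{The positive constants $c$ and $C$ depend
only on $n$ and on the number of derivatives taken; they do not depend on $k$
or $t_0$.}

Define two distances and a weight by
\[
r=\min\big\{1,\sqrt{x^2+\ell^2}\big\},\qquad
\rho=\min\big\{1,\sqrt{x^2+|t|}\big\},\qquad W=\rho^6r^{2\alpha+1}.
\]
Then $\ell\leq r\leq\rho\leq1$ and $|t|\leq\rho^2\leq r^2+|t|$. Moreover,
\begin{equation}\label{r rho}
\rho^{5+\alpha}\leq4r^2 .
\end{equation}
This follows from \eqref{t0} if $x^2\leq|t|$, and from $\rho^2\leq2r^2$
otherwise. It gives $\rho^3r^\alpha\leq C\rho^{(\alpha+2)(\alpha+3)/2}\leq C$,
and so
\begin{equation}\label{small}
W\leq Cr,\qquad\rho^2r^{2+\alpha}\leq Cr .
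\end{equation}

Let $p=(\bx,t)$ with $t>t_0$, and let $r=r(p)$. Denote by $Q(p)$ and $Q'(p)$
the backward parabolic cylinders at $p$ of radii $r/8$ and $r/4$, truncated at
time $t_0$. On $Q'(p)$ the functions $r$ and $\rho$ stay within a factor $2$ of
their values at $p$, because they are $1$-Lipschitz in $\bx$ and their squares
are $2$-Lipschitz in $t$. Given a function $f$ on $Q(p)$, we write
\[
|f|_0(p)\quad\text{and}\quad|f|_2(p)
\]
for the parabolic H\"older norms $C^{1/2,1/4}$ and $C^{5/2,5/4}$ of the
rescaled function $(\xi,\tau)\mapsto f(\bx+r\xi,t+r^2\tau)$. They are
controlled by the suprema of $r^{i+2j}|\nabla^i\partial_t^jf|$ over $Q(p)$ with
$i+2j\leq2$ and $i+2j\leq4$, respectively. Let $X$ and $Y$ be the Banach spaces
of radial functions with norms
\[
\|w\|_X=\sup\frac{|w|_2}{W},\qquad\|f\|_Y=\sup\frac{r^2|f|_0}{W}.
\]

Call a positive function $u$ \textbf{regular} at $p$ if
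$r|1/u|_0+|\nabla u|_0+r|\nabla^2u|_0\leq C$ there. The coefficients of $L_u$
are smooth functions of $1/u$, $\nabla u$ and $\nabla^2u$. So if $u$ and
$\tilde u$ are regular at $p$, then by scaling
\begin{equation}\label{operators}
|L_uw|_0\leq Cr^{-2}|w|_2,\qquad
|(L_u-L_{\tilde u})w|_0\leq Cr^{-3}|u-\tilde u|_2\,|w|_2 .
\end{equation}

Call $p$ a \textbf{tip point} if $Q(p)$ meets $\{x\leq2\ell\}$, and a
\textbf{cone point} otherwise. The distance from $\Psi$ to the cone is measured
by
\[
\theta=k\rho^4r^{\alpha-1}.
\]

\begin{lem}\label{Psi}
The function $\Psi$ is regular everywhere, and
$|\partial_t\Psi|_0\leq Ck\rho^2r^\alpha$. At tip points, $\theta\geq c$. At
cone points,
\begin{equation}\label{cone points}
|\partial_t\Psi-2ktx^\alpha|_0\leq C\theta\,k\rho^2r^\alpha,\qquad
|(L_\Psi-L_0)w|_0\leq C\theta\,r^{-2}|w|_2 .
\end{equation}
\end{lem}

\begin{proof}
Recall that $\ell^{1-\alpha}=kt^2$. For $x\geq\ell$, Lemma \ref{expansion} and
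scaling give
\begin{align}
|\nabla^i\partial_t^j(\Psi-x)|&\leq Ck|t|^{2-j}r^{\alpha-i},\label{first}\\
|\nabla^i\partial_t^j(\Psi-x-kt^2x^\alpha)|&\leq Ck^2|t|^{4-j}r^{2\alpha-1-i}.
\label{second}
\end{align}
For $x\leq\ell$ we have $|\nabla^i\partial_t^j\Psi|\leq C\ell^{1-i}|t|^{-j}$,
which is again bounded by the right side of \eqref{first}. As $|t|$ and $r^2$
are at most $\rho^2$, both estimates for $\partial_t\Psi$ follow. We also get
$|\nabla^i\Psi|\leq Cr^{1-i}$ for $i\geq1$ and, by \eqref{small},
$r^2|\nabla^i\partial_t\Psi|\leq Cr^{1-i}$ for $i\geq0$. Since $\Psi\geq cr$,
it follows that $\Psi$ is regular.

At a cone point the function $x$ is regular too, and
$|\Psi-x|_2\leq Ck\rho^4r^\alpha=C\theta r$ by \eqref{first}. So
\eqref{operators} gives the estimate for $L_\Psi-L_0$. Lastly,
$\theta\geq kt^2(3\ell)^{\alpha-1}=3^{\alpha-1}$ where $x\leq2\ell$, and
$\theta$ varies by a bounded factor on each $Q(p)$.
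\end{proof}

The rescaled barrier $\Theta_\ell=\ell^{2\alpha+1}\Theta(x/\ell)$ is comparable
to $(x^2+\ell^2)^{\alpha+\frac12}$ and satisfies
\begin{equation}\label{Theta}
L_\Psi\Theta_\ell\leq-\frac{c\,\Theta_\ell}{x^2+\ell^2},\qquad
|\nabla^i\Theta_\ell|\leq\frac{C\Theta_\ell}{r^i},\qquad
|\partial_t\Theta_\ell|\leq\frac{C\Theta_\ell}{\rho^2}.
\end{equation}
For the last bound, note that $\partial_t\Theta_\ell=0$ unless $x\leq C\ell$,
in which case $\rho^2\leq C|t|$.

Away from the tip, $\Psi-x$ is close to $kt^2x^\alpha$. We complete this term
to the solution $kx^\alpha P_2$ of $\cL_0w=0$. Fix a smooth function $\eta$
with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Put
$\chi=\eta(x/\ell)$ and $\zeta=1-\eta(x)$. Since $\ell^2\leq|t|$, we have
$|\chi|_2+|\zeta|_2\leq C$. Define
\[
V=k\chi\zeta\,x^\alpha(P_2-t^2),\qquad\cL=\partial_t-L_\Psi,\qquad
E=\partial_t\Psi+\cL V .
\]
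The approximate flow is $\Psi+V$, and $E$ is the linear part of its error.

\begin{lem}\label{error}
We have $|V|_2\leq Ck\rho^2r^{2+\alpha}$ and $\|E\|_Y\leq Ck$.
\end{lem}

\begin{proof}
The first bound holds because $P_2-t^2$ is a combination of $tx^2$ and $x^4$.
With Lemma \ref{Psi} it gives $|E|_0\leq Ck\rho^2r^\alpha$ everywhere. We must
show that
\[
|E|_0\leq CkWr^{-2}=C\theta\rho^2r^\alpha .
\]
This is now clear wherever $\theta\geq ck$. That includes the tip points, and
the points for which $Q(p)$ meets $\{x\geq1\}$. At any other point
$\chi\zeta=1$ on $Q(p)$, so $\cL_0V=-2ktx^\alpha$ by \eqref{conjugation}. Then
\[
E=(\partial_t\Psi-2ktx^\alpha)-(L_\Psi-L_0)V,
\]
and \eqref{cone points} applies.
\end{proof}

\section{Construction of the solution}\label{sec construction}

The construction rests on the following linear statement, whose proof is
postponed to Sections \ref{sec linear} and \ref{sec k}.

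\begin{prop}\label{inverse}
If $k$ is small (depending on $n$), there is a linear map
$\mathcal{R}:Y\to X$ such that $\cL\mathcal{R}f=f$ and
$\|\mathcal{R}f\|_X\leq C\|f\|_Y$. At time $t_0$,
\[
\mathcal{R}f=\chi\zeta\,x^\alpha(a_0P_0+a_1P_1+a_2P_2),\qquad
|a_i|\leq C|t_0|^{3-\nu-i}\|f\|_Y .
\]
\end{prop}

\begin{thm}\label{existence}
If $k$ is small (depending on $n$), then \eqref{MCF} has a positive radial
solution $u=\Psi+V+w$ on $\R^n\times[t_0,0)$ with $\|w\|_X\leq\sqrt k$. It is
regular everywhere and smooth for $t>t_0$.
\end{thm}

\begin{proof}
Let $N(v)=F[\Psi+v]-L_\Psi v$, and note that $N(0)=F[\Psi]=0$. Equation
\eqref{MCF} reads $\cL w=N(V+w)-E$. So it suffices to find a fixed point of
\[
\Phi(w)=\mathcal{R}\big(N(V+w)-E\big)
\]
in the ball $\|w\|_X\leq\sqrt k$. For $w$ in this ball, \eqref{small} and Lemma
\ref{error} give $|V+w|_2\leq C\sqrt k\,r$. If $k$ is small, then $\Psi+v$ is
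positive and regular whenever $|v|_2\leq C\sqrt k\,r$. For two such functions
$v$ and $\tilde v$, \eqref{operators} yields
\begin{align*}
|N(v)-N(\tilde v)|_0
&=\Big|\int_0^1(L_{\Psi+sv+(1-s)\tilde v}-L_\Psi)(v-\tilde v)\,ds\Big|_0\\
&\leq Cr^{-3}\big(|v|_2+|\tilde v|_2\big)|v-\tilde v|_2 .
\end{align*}
Hence $\|\Phi(w)-\Phi(\tilde w)\|_X\leq C\sqrt k\,\|w-\tilde w\|_X$. Also
$|N(V)|_0\leq Ck^2\rho^4r^{2\alpha+1}\leq Ck^2Wr^{-2}$, so
$\|\Phi(0)\|_X\leq Ck$ by Lemma \ref{error}. For small $k$, therefore, $\Phi$
is a contraction of the ball into itself. Smoothness follows from interior
Schauder theory.
\end{proof}

\begin{rem}\label{same flow}
By \eqref{second} and the bound on $w$,
\[
u=x+kx^\alpha P_2+O(\rho^8x^{2\alpha-1})\qquad\text{for }2\ell\leq x\leq1 .
\]
In type I variables, $x^\alpha P_0$ and $x^\alpha P_1$ are the unstable modes
of the cone, and $x^\alpha P_2$ is the first decaying mode. So these are the
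asymptotics of Vel\'azquez's solution. The initial hypersurface is also of his
kind. By Proposition \ref{inverse}, it is a small copy of $\mathcal{M}$ joined
to the decaying mode, corrected by small multiples of these three modes, and
cut off outside a ball. The parabolic dilation
$\Sigma_t\mapsto\lambda\Sigma_{t/\lambda^2}$ replaces $k$ by
$\lambda^{-3-\alpha}k$, so every $\mathcal{M}_k$ occurs. In the normalization
$k\approx1$ of \cite{GS}, the ball is small.
\end{rem}

\section{The singularity and the blow-up rates}\label{sec blow-up}

In this section we fix $k=k(n)$ and $t_0=t_0(n)$, so constants may depend on
them. Let $u$ be given by Theorem \ref{existence}, and $\Sigma_t$ by
\eqref{graph}. Since $\rho^4\leq2(r^4+t^2)\leq Cr^{1-\alpha}$, we have
$W\leq C\rho^2r^{2+\alpha}$. Therefore
\begin{equation}\label{u bound}
|u-\Psi|_2\leq C\rho^2r^{2+\alpha},\qquad cr\leq u\leq C(x+\ell).
\end{equation}
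As $u$ is regular, we may differentiate \eqref{MCF} and apply the interior
Schauder estimates on the cylinders $Q(p)$. This gives
\begin{equation}\label{higher}
|\nabla^iu|\leq C(n,i)\,r^{1-i}\qquad\text{for }i\geq1,\quad t_0/2\leq t<0 .
\end{equation}

\begin{prop}\label{convergence}
The flow extends smoothly to $t=0$ away from $O$. As $t\nearrow0$, we have
$|t|^{-\frac12}\Sigma_t\to\mathcal{C}$ in
$C^\infty_{loc}(\R^{2n}\setminus\{O\})$ and
$|t|^{-\frac12-\sigma}\Sigma_t\to\mathcal{M}_k$ in $C^\infty_{loc}(\R^{2n})$.
\end{prop}

\begin{proof}
Let $\delta>0$. On $\{x\geq\delta\}$ the function $u$ is bounded away from zero
and all its derivatives are bounded as $t\nearrow0$, by \eqref{higher} and
\eqref{MCF}. The rest of $\Sigma_t$ lies in $B(O;C(\delta+\ell))$. This proves
the first claim.

Now fix $R>0$. By \eqref{u bound} and $0<\Psi-x\leq C\ell$,
\begin{align*}
|u-x|&\leq C\ell+C\rho^{4+\alpha}=o\big(\sqrt{|t|}\big)
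&&\text{for }x\leq R\sqrt{|t|},\\
|u-\Psi|&\leq C(n,R)\,|t|\,\ell^{2+\alpha}\leq C(n,R)\,|t|^{2\sigma}\ell
&&\text{for }x\leq R\ell .
\end{align*}
So both rescalings converge locally uniformly. By \eqref{higher} and the
Arzel\`a--Ascoli theorem they converge smoothly, in the first case away from
$x=0$.
\end{proof}

\begin{prop}\label{rates}
The estimates \eqref{A rate}, \eqref{H lower} and \eqref{H upper} hold, as does
{\rm(1)} of Theorem \ref{thm V}.
\end{prop}

\begin{proof}
By \eqref{curvatures} and regularity, $|A|\leq C/r\leq C/\ell$. By Lemma
\ref{Psi} and \eqref{u bound},
\[
|H|\leq|\partial_tu|\leq C\rho^2r^\alpha
\leq C\big(r^{2+\alpha}+|t|\,\ell^\alpha\big)
\leq C\Big(1+\frac{\ell}{|t|}\Big)\leq C|t|^{\sigma-\frac12}.
\]
For the lower bounds, consider the points of $\Sigma_t$ with $x=0$. They lie in
$B(O;C\ell)$, and there $|A|\geq1/u\geq c/\ell$ and $H=\partial_tu(0,t)$. If
\eqref{H lower} failed, then $\partial_tu(0,t)=o(|t|^{\sigma-\frac12})$. Since
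$u(0,t)\to0$, integration would give $u(0,t)=o(\ell)$, contrary to
\eqref{u bound}.
\end{proof}

The rest of this section is not needed for Theorem \ref{main}. It shows that
the conclusions of \cite{GS} near $O$ do not depend on how the flow was
constructed. Hypothesis \eqref{admissible} below is the a priori bound on which
the degree argument is based (``admissibility'' in \cite[Section 3]{GS}),
written in the parametrization \eqref{graph}.

\begin{prop}\label{other data}
Let $k,\beta,\Lambda>0$ and $0<x_0\leq1$. Let $u$ be any smooth positive radial
solution of \eqref{MCF} on $\{x\leq x_0\}\times[t_0,0)$ such that
$\ell^{-1}u(\ell\,\cdot\,,t)\to\psi$ locally uniformly and
\begin{equation}\label{admissible}
x^i|\partial_x^i(u-x)|\leq\Lambda(t^2x^\alpha+x^{4+\alpha})\leq\frac x2
\qquad\text{for }\beta\ell\leq x\leq x_0,\quad i=0,1,2 .
\end{equation}
Then the convergence is smooth, and the lower bounds of Proposition \ref{rates}
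hold at $x=0$. Moreover, $|A|\leq C/r$ and
$|t|^{\frac12+(1-2\varrho)\sigma}|H|\leq C$ with $\varrho=1-\nu$. Here the
constants may depend on $u$.
\end{prop}

\begin{proof}
It suffices to consider $t$ near $0$. For the smooth convergence we follow
\cite{GS,S}. On $\{x\leq\beta\ell\}$ we have $u>x$, so the zeroth order
coefficient $(n-1)(u^{-2}-x^{-2})$ in the equation for $u_x$ is negative. Since
$u_x(0,t)=0$, the maximum principle and \eqref{admissible} bound $|u_x|$. The
solutions $\ell(t)^{-1}u(\ell(t)x,t+\ell(t)^2\tau)$, $-1\leq\tau\leq0$, thus
have bounded gradient and tend to $\psi>0$ locally uniformly. By the interior
H\"older estimate for the gradient \cite[Chapter VI, Theorem 1.1]{LSU} and
Schauder theory, they converge smoothly. With \eqref{admissible} this gives
$|A|\leq C/r$. The lower bounds follow as before.

Use the smooth convergence for $x\leq R\ell$ and \eqref{admissible} for
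$x\geq R\ell$, with $R$ large. We see that $r^{i-1}|\nabla^i(u-\Psi)|\to0$
uniformly on $\{x^2\leq|t|\}$ for $i\leq2$. By \eqref{Theta}, the function
$Z=|t|^{1+\nu}\Theta_\ell$ therefore satisfies
\[
(\partial_t-L_u)Z\geq\big(cr^{-2}-C|t|^{-1}\big)Z\geq0
\qquad\text{on }\Omega=\{x^2\leq\delta|t|,\ t_1\leq t<0\},
\]
if $\delta$ and then $|t_1|$ are small. For $x^2\geq\delta|t|$, \eqref{MCF} and
\eqref{admissible} give $|\partial_tu|\leq Cx^{2+\alpha}$. Hence
$|\partial_tu|\leq CZ$ on the parabolic boundary of $\Omega$. Since
$(\partial_t-L_u)\partial_tu=0$, the maximum principle gives
\[
|H|\leq CZ\leq C|t|^{1+\nu}\ell^{2\alpha+1}\leq C|t|^{-\frac12+(1-2\nu)\sigma}
\qquad\text{on }\Omega .\qedhere
\]
\end{proof}

\section{Linear estimates for Proposition \ref{inverse}}\label{sec linear}

Constants are again independent of $k$ and $t_0$. We use two standard facts
\cite[Chapter IV, Theorems 5.1 and 10.1]{LSU} about a uniformly parabolic
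operator $\mathcal{P}$. First, if the coefficients of $\mathcal{P}$ and the
function $f$ lie in $C^{1/2,1/4}(\R^n\times[t_0,t_1])$, then $\mathcal{P}w=f$
has a unique solution in $C^{5/2,5/4}$ with $w(\cdot,t_0)=0$. Second, if the
coefficients are bounded in $C^{1/2,1/4}$ after $Q'(p)$ is rescaled by $r$,
then
\begin{equation}\label{Schauder}
|w|_2(p)\leq C\Big(\sup_{Q'(p)}|w|+r^2|\mathcal{P}w|_0'+|w(\cdot,t_0)|_2'\Big).
\end{equation}
The primes denote the rescaled norms on $Q'(p)$, and the last term is present
only if $Q'(p)$ reaches time $t_0$. By covering, a bound for $|f|_0$ by a
product of powers of $r$ and $\rho$ implies the same bound for $|f|_0'$, up to
a constant.

We begin with the damped equation.

\begin{lem}\label{damped}
There is $M=M(n)>0$ such that, for every $f\in Y$, the solution of
\[
(\cL+M\rho^{-2})w=f,\qquad w(\cdot,t_0)=0
\]
satisfies $\|w\|_X\leq C\|f\|_Y$.
\end{lem}

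\begin{proof}
The solution exists on $[t_0,t_1]$ for every $t_1<0$, and it is radial by
uniqueness. Let
\[
Z=\omega\,\Theta_\ell,\qquad\omega=(x^2-t)^3(1+x^2)^{-\alpha-\frac72}.
\]
Then $cW\leq Z\leq CW$, and
$\rho|\nabla\omega|+\rho^2|\nabla^2\omega|+\rho^2|\partial_t\omega|\leq C\omega$.
The first order coefficients of $L_\Psi$ are bounded by $C/r$, and
$(x^2+\ell^2)^{-1}\geq r^{-2}-1$. So \eqref{Theta} and Young's inequality give
\[
\cL Z\geq\Big(\frac{c}{r^2}-\frac{C}{r\rho}\Big)Z
\geq\Big(\frac{c}{2r^2}-\frac{M}{\rho^2}\Big)Z
\]
for a suitable $M=M(n)$. By the maximum principle, $|w|\leq C\|f\|_YW$. Since
$r^2|\rho^{-2}|_0\leq C$, the lemma follows from \eqref{Schauder}.
\end{proof}

To remove the damping we solve \eqref{heat}, whose kernel is the classical one
of Feller \cite{F}. For a continuous function $f$ on $[0,\infty)$ of at most
linear growth, put
\begin{gather*}
S_\tau f(z)=\sum_{j\geq0}\pi_j(z/\tau)\,c_j(\tau),\\
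\pi_j(\lambda)=e^{-\lambda}\frac{\lambda^j}{j!},\qquad
c_j(\tau)=\frac{1}{\Gamma(j+b)}\int_0^\infty f(\tau y)\,y^{j+b-1}e^{-y}\,dy .
\end{gather*}

\begin{lem}\label{kernel}
The function $S_\tau f$ is a smooth solution of \eqref{heat} on
$\{z\geq0,\ \tau>0\}$, and it tends to $f$ locally uniformly as
$\tau\searrow0$. If $|f|\leq z^q$ with $-1\leq q\leq2$, then
\[
|\partial_z^iS_\tau f|\leq C\tau^{-i}(z+\tau)^q\qquad\text{for }i\geq0 .
\]
\end{lem}

\begin{proof}
Write $\lambda=z/\tau$ and $Dc_j=c_{j+1}-c_j$. From $\pi_j'=\pi_{j-1}-\pi_j$,
with $\pi_{-1}=0$, we get $\partial_z^iS_\tau f=\tau^{-i}\sum\pi_jD^ic_j$. From
$\tau c_j'=(j+b)Dc_j$ and $j\pi_j=\lambda\pi_{j-1}$ we get
\[
\tau\partial_\tau S_\tau f=\sum\pi_j\,(j+b-\lambda)Dc_j
=\lambda\sum\pi_jD^2c_j+b\sum\pi_jDc_j,
\]
which is \eqref{heat}. The number $S_\tau f(z)$ is the mean of $f$ for a
probability measure whose second moment about $z$ is $2z\tau+b(b+1)\tau^2$.
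This gives the initial value.

If $|f|\leq z^q$, then $|c_j|\leq\tau^q\,\Gamma(j+b+q)/\Gamma(j+b)$, and so
$|D^ic_j|\leq C\tau^q(1+j)^q$. It remains to note that
$\sum\pi_j(1+j)^q\leq C(1+\lambda)^q$. This follows by direct summation for
$q=-1$ and $q=2$, and by H\"older's inequality in between.
\end{proof}

\begin{lem}\label{cone}
Let $g$ be radial with $|g|_0\leq W\rho^{-2}$. Then there is a radial function
$w$ on $\{x>0\}\times[t_0,0)$, depending linearly on $g$, such that:
\begin{enumerate}
\item $|w|_2\leq C\rho^{7+\alpha}r^\alpha$ at all points with $x\geq\ell/2$;
\item $\cL_0w-g$ is supported in $\{1\leq x\leq2\}$, and
$|\cL_0w-g|_0\leq Ck$;
\item at time $t_0$ we have $w=\zeta x^\alpha\sum_{i=0}^2a_iP_i$ with
$|a_i|\leq C|t_0|^{3-\nu-i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $\tilde g=x^{-\alpha}g$ as a function of $(z,t)$. We have
$|g|\leq\rho^4r^{2\alpha+1}\leq\rho^{5+\alpha}r^{-2}\leq4$ by \eqref{r rho},
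and $r\geq x$ when $x\leq1$. Hence, for all $z>0$,
\begin{equation}\label{g}
|\tilde g|\leq Cz^{-\alpha/2},\qquad
|\tilde g|\leq C\big(z^{2-\nu}+t^2z^{-\nu}\big).
\end{equation}
For $t_0\leq s<t\leq0$ let $h^s(\cdot,t)=S_{t-s}\,\tilde g(\cdot,s)$. Lemma
\ref{kernel} and the second bound in \eqref{g} give
\begin{equation}\label{hs}
|\partial_z^ih^s(z,t)|\leq C(t-s)^{-i-\nu}(z+|s|)^2 .
\end{equation}
By Duhamel's principle, $h=\int_{t_0}^th^s\,ds$ is a continuous distributional
solution of $h_t-zh_{zz}-bh_z=\tilde g$ in $\{z>0\}$, with initial value zero.
As $\tilde g$ is locally H\"older continuous there, $h$ is locally of class
$C^{5/2,5/4}$, up to time $t_0$.

Let $T^s$ be the second order Taylor polynomial of $h^s$ in $(z,t)$ at $(0,0)$.
It solves \eqref{heat}, because the operator
$\partial_t-z\partial_z^2-b\partial_z$ lowers the degree of homogeneous
polynomials by one. Put $R=z+|t|$. By \eqref{hs} and \eqref{heat}, the
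derivatives of $h^s$ of order $i$ in $(z,t)$ are bounded by $C|s|^{2-\nu-i}$ on
the triangle $\{R\leq|s|/2\}$. Consequently
\[
|T^s|\leq C\sum_{i=0}^2|s|^{2-\nu-i}R^i,\qquad\text{and}\qquad
|h^s-T^s|\leq C|s|^{-1-\nu}R^3\quad\text{if }|s|\geq2R .
\]
Since $\nu<1$, we may define $T=\int_{t_0}^0T^s\,ds$. It has the form
$T=-\sum a_iP_i$ with $|a_i|\leq C|t_0|^{3-\nu-i}$. Split the integrals for $h$
and $T$ at $s=-2R$. As $0<\nu<1$, we obtain
\begin{align*}
|h-T|&\leq CR^3\int_{-\infty}^{-2R}|s|^{-1-\nu}ds
+CR^2\int_{-2R}^t(t-s)^{-\nu}ds+CR^2\int_{-2R}^0|s|^{-\nu}ds\\
&\leq CR^{3-\nu}.
\end{align*}

Now set $w=x^\alpha(h-\zeta T)$, so that (3) holds. By \eqref{conjugation},
$\cL_0w-g=-\cL_0(\zeta x^\alpha T)$ and $\cL_0(x^\alpha T)=0$. This gives (2),
since $|a_i|\leq C|t_0|^{1/2}\leq Ck$.

For $x\leq1$ we have shown that $|w|\leq C\rho^{7+\alpha}x^\alpha$, because
$6-2\nu=7+\alpha$. For $x\geq1$ we have $|w|\leq C$, by Lemma \ref{kernel} and
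the first bound in \eqref{g}. Let $p$ be a point with $x\geq\ell/2$. Then
$x\geq r(p)/6$ on $Q'(p)$, so \eqref{Schauder} applies to $\cL_0$. Each of the
three terms on its right side is at most $C\rho^{7+\alpha}r^\alpha$. For the
first this was just proved. For the second it follows from (2) and
\begin{equation}\label{gain}
r^2W\rho^{-2}\leq W(r/\rho)^{2\nu}=\rho^{7+\alpha}r^\alpha .
\end{equation}
For the third it follows from (3), since $|t_0|\leq4\rho(p)^2$ if $Q'(p)$
reaches time $t_0$. This proves (1).
\end{proof}

\section{Choosing the constant $k$}\label{sec k}

The two preceding solution operators combine into an inverse of $\cL$, up to an
error of size $k$.

\begin{proof}[Proof of Proposition \ref{inverse}]
Let $\|f\|_Y\leq1$, and let $w_1$ be given by Lemma \ref{damped}. Then
\[
\cL w_1=f-g,\qquad g=M\rho^{-2}w_1,\qquad|g|_0\leq CW\rho^{-2}.
\]
Let $w_2$ be the function which Lemma \ref{cone} assigns to $g$, and set
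$\mathcal{G}f=w_1+\chi w_2$. If $x<\ell/2$ at $p$, then $\chi$ vanishes on
$Q(p)$. Hence $|\chi w_2|_2\leq C\rho^{7+\alpha}r^\alpha\leq CW$ everywhere,
and $\mathcal{G}:Y\to X$ is linear with norm at most $C$.

We claim that $\cL\mathcal{G}f-f=\cL(\chi w_2)-g$ satisfies
\[
r^2|\cL(\chi w_2)-g|_0\leq C\theta\,\rho^{7+\alpha}r^\alpha+CkW .
\]
At a tip point $\theta\geq c$, and we estimate the two terms on the left
separately, by \eqref{operators} and \eqref{gain}. At a cone point
\[
\cL(\chi w_2)-g=(L_0-L_\Psi)w_2+(\cL_0w_2-g),
\]
and we use \eqref{cone points} and Lemma \ref{cone}. This proves the claim. By
\eqref{r rho},
\[
\theta\,\rho^{7+\alpha}r^\alpha=k\,\rho^{5+\alpha}r^{-2}\,W\leq4kW .
\]
Therefore $\|\cL\mathcal{G}-I\|_{Y\to Y}\leq Ck$. If $k$ is so small that
$Ck\leq\frac12$, then $\cL\mathcal{G}$ has an inverse of norm at most $2$, and
we take $\mathcal{R}=\mathcal{G}(\cL\mathcal{G})^{-1}$. The initial value of
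$\mathcal{R}f$ is given by Lemma \ref{cone}(3), because $w_1$ vanishes at time
$t_0$.
\end{proof}

\end{document}
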